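\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Induced universality and oriented colourings\\ via unicyclic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is induced-universal for a family if every member of the family appears in it as an induced subgraph. For $r \ge 2$ and rational $q > 1/(r-1)$, we construct an $r$-uniform hypergraph with $O(n^{(r-1)q})$ vertices which is induced-universal for all $n$-vertex $r$-uniform hypergraphs of density at most $q$, with no restriction on the degrees. This is optimal up to a constant factor. For graphs it gives adjacency labels of $q \log_2 n + O(1)$ bits, which was known for integer $q$ and for graphs of maximum degree $2q$. We also show that oriented graphs of maximum degree $D$ have oriented chromatic number $O(D^4 2^{D/2})$. Up to the polynomial factor, this closes the gap between the bounds $2^{D/2}$ and $O(D^2 2^D)$ obtained by Kostochka, Sopena, and Zhu in 1997.

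The first proof starts from a scheme used by Nenadov for non-induced universality: cover the given hypergraph by graphs with unicyclic components, and spend one coordinate of a product on each of them. The new ingredient is a way of dividing the description of a hyperedge among its vertices. The second proof uses an orientation with small out-degrees, and an exchange argument which removes the need to record it.
\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph ($r$-graph) $\Gamma$ is \emph{induced-universal} for a family $\cH$ if each $H \in \cH$ is isomorphic to an induced subgraph of $\Gamma$. The basic problem is to make $v(\Gamma)$ as small as possible. Kannan, Naor, and Rudich \cite{knr} observed that this is a question about data structures: one has to give the vertices of $H$ distinct labels of $\log_2 v(\Gamma)$ bits, so that adjacency can be read off from the labels. One may further ask that $\Gamma$ has few edges, as was done for planar graphs \cite{ejm} and, recently, for minor-closed classes \cite{haveitall}.

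We study the family $\cH^{(r)}_q(n)$ of all $n$-vertex $r$-graphs $H$ whose \emph{density}
$$
    m(H) = \max_{\emptyset \ne H' \subseteq H} \frac{e(H')}{v(H')}
$$
is at most $q$. For $r = 2$ and rational $q \ge 1$, counting shows that $\Omega(n^q)$ vertices are needed. After a line of work on forests \cite{alstrup-rauhe,chung,knr}, Alstrup, Dahlgaard, and Knudsen \cite{adk} found an induced-universal graph for forests with $O(n)$ vertices. This gives the bound $O(n^{\lceil q \rceil})$, and so settles the case of integer $q$. The simplest fractional case is that of graphs with odd maximum degree $D$, where $q = D/2$. Here Butler's bound $O(n^{\lceil D/2 \rceil})$ \cite{butler} was improved in \cite{alon08,elo}, and the optimal bound $O(n^{D/2})$ was eventually obtained by Alon and Nenadov \cite{alon-nenadov}.

For non-induced universality the role of the density is now understood. Alon, Dodson, Jackson, McCarty, Nenadov, and Southern \cite{density} conjectured that $O(n^{2-1/q})$ edges suffice for graphs, for every rational $q > 1$. Nenadov \cite{nenadov} obtained $O(n^{r-1/q}\log^{1/q} n)$ edges for $r$-graphs whose degrees are also bounded, and Chen, Hou, and Liu \cite{chl} recently proved the optimal bound $O(n^{r-1/q})$ with no such assumption. These results do not answer the induced question. The usual reduction, due to Chung \cite{chung}, has each vertex point to $\lceil q \rceil$ of its neighbours in a universal graph. Even if that graph has all degrees $O(n^{1-1/q})$, the resulting exponent is $1 + \lceil q \rceil (1 - 1/q)$, which exceeds $q$ for every non-integer $q > 1$. Our main result closes this polynomial gap, in every uniformity.

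\begin{theorem} \label{thm:main}
Let $r \ge 2$ be an integer and let $q > 1/(r-1)$ be rational. There is $C = C(r,q)$ such that, for every $n \in \N$, the family $\cH^{(r)}_q(n)$ has an induced-universal $r$-graph $\Gamma$ with
$$
    v(\Gamma) \le C n^{(r-1)q} \qquad \text{and} \qquad e(\Gamma) \le C n^{(r-1)(rq-1)}.
$$
\end{theorem}

The number of vertices is optimal up to the value of $C$. So is the number of hyperedges among induced-universal $r$-graphs of this order, and for $q \ge 1$ among all induced-universal $r$-graphs (Proposition \ref{prop:lower}). An $r$-graph of maximum degree $D$ has density at most $D/r$, so we also obtain the hypergraph version of the theorem of Alon and Nenadov.

\begin{corollary} \label{cor:degree}
Fix integers $r \ge 2$ and $D > r/(r-1)$. Among $r$-graphs which are induced-universal for the $n$-vertex $r$-graphs of maximum degree at most $D$, the least number of vertices is $\Theta(n^{D - D/r})$ and the least number of hyperedges is $\Theta(n^{(r-1)(D-1)})$. A single $r$-graph attains both orders of magnitude.
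\end{corollary}

The proof builds on the scheme of Nenadov \cite{nenadov}, which has its origin in the work of Alon and Capalbo \cite{alon07,alon08}. For $q = a/b$, one finds graphs $H_1, \ldots, H_a$ with unicyclic components, in which every hyperedge is represented by $b$ edges altogether. Each $H_i$ supplies one coordinate of an \emph{address}, and the coordinates are chosen in turn so that few vertices end up with the same address. To cope with large degrees, we choose them as in \cite{density,chl}, using discrepancy in place of random walks.

Addresses within a hyperedge overlap, so the hyperedge has a short description. To reach the counting bound this description has to be cut into pieces which are kept by different vertices. The difficulty is that pieces of different descriptions might fit together and create a false hyperedge. We prevent this by giving addresses to additional objects, called \emph{tokens}, which copy some bits from one vertex and the rest from another. In a cubic graph, for example, the ends of an edge share two thirds of their $\log_2 n$ bits. The token of the edge takes half of the remaining bits from each end, so each end needs only $\frac16 \log_2 n$ further bits to know its address. If tokens are spread as evenly as vertices, then $O(1)$ more bits identify the token, and the labels have $(1 + \frac36)\log_2 n + O(1)$ bits.

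We also prove a result on oriented colourings, which we discuss next.

\subsection{Oriented colourings} \label{sec:oriented-intro}

An \emph{oriented graph} is a directed graph without loops or pairs of opposite arcs. Its \emph{oriented chromatic number} $\chi_o$ is the least order of an oriented graph to which it has a homomorphism; see \cite{sopena} for a survey. Let $\chi_o(D)$ be the largest value of $\chi_o$ over oriented graphs of maximum degree at most $D$. Kostochka, Sopena, and Zhu \cite{ksz} proved that
$$
    2^{D/2} \le \chi_o(D) \le 2D^2 2^D.
$$
Later work improved the constant factor and gave better bounds for graphs of small degeneracy \cite{aravind,clow}. To our knowledge, the base of the exponential in the general upper bound has not been improved. We show that the lower bound has the correct base.

\begin{theorem} \label{thm:oriented}
Let $G$ be a graph of maximum degree $D \ge 1$. Every orientation of $G$ has oriented chromatic number at most $18 D^4 2^{\lceil m(G) \rceil}$. In particular,
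$$
    \chi_o(D) = 2^{D/2 + O(\log D)}.
$$
\end{theorem}

The graph $G$ is a union of $a = \lceil m(G) \rceil$ graphs with unicyclic components, and one bit per vertex is enough to store the directions of all edges in one of them. This suggests the product $\{0,1\}^a$ as a target. The target, however, also has to know which bit belongs to which edge, and writing this down costs more than the bits themselves. We show that the decomposition can be exchanged, one vertex at a time, for linear maps taken from a fixed list of length $O(D^2)$. The proof is in Section \ref{sec:oriented}, and does not depend on Sections \ref{sec:addresses} and \ref{sec:universal}.

\section{Decomposition lemma} \label{sec:decomposition}

In Sections \ref{sec:decomposition}--\ref{sec:universal} we fix $r$ and $q$ as in Theorem \ref{thm:main}, and all constants depend only on them. Set
$$
    \beta = (r-1)q - 1 > 0.
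$$
Write $q = a_0/b_0$ with $a_0, b_0 \in \N$. Let $a = g a_0$ and $b = g b_0$, where $g$ is a multiple of $b_0$ which is large enough that
\begin{equation} \label{eq:parameters}
    (r-1)(a-1) \ge b \qquad \text{and} \qquad 2^{a-4} \ge 2ar.
\end{equation}
Then $\beta g$ is an integer and $\beta b = (r-1)a - b$. We call a graph \emph{unicyclic} if it has at most one cycle.

The next lemma is a version of \cite[Lemma 2.1]{nenadov} in which the edges representing a hyperedge lie in a star. It also specifies the part $x(h,v)/b$ of a hyperedge $h$ for which a vertex $v$ is responsible. The use of K\H{o}nig's theorem in place of matroid partitioning is taken from \cite{chl}.

\begin{lemma} \label{lemma:decomposition}
Let $H$ be an $r$-graph with $m(H) \le q$. For every $h \in E(H)$ one can choose a vertex $c_h \in h$, non-negative multiples $x(h,v)$ of $g$ for $v \in h$, and sets $I(h,v) \subseteq [a]$ for $v \in h \setminus \{c_h\}$, with the following properties.
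\begin{enumerate}[label=(D\arabic*)]
    \item \label{D:x} For every $h$ we have $\sum_{v \in h} x(h,v) = b$ and $x(h,c_h) > 0$. For every $v$ we have $\sum_{h \ni v} x(h,v) \le a$.
    \item \label{D:I} For every $h$ we have $\sum_{v \in h \setminus \{c_h\}} |I(h,v)| = b$. If $x(h,v) = 0$, then $I(h,v) \ne [a]$.
    \item \label{D:unicyclic} For $i \in [a]$, let $H_i$ be the graph on $V(H)$ formed by the pairs $\{c_h, v\}$ with $i \in I(h,v)$. Then all components of $H_i$ are unicyclic.
\end{enumerate}
\end{lemma}

We call $c_h$ the \emph{centre} of $h$, and the pairs $(h,v)$ with $v \in h \setminus \{c_h\}$ the \emph{links} of $h$. A vertex $v$ \emph{owns} $h$ if $x(h,v) > 0$. Whatever its degree, a vertex owns at most $a$ hyperedges.

\begin{proof}[Proof of Lemma \ref{lemma:decomposition}]
Take $b_0$ copies of each hyperedge and $a_0$ copies of each vertex, and join the copies of $h$ to the copies of its vertices. Since $m(H) \le a_0/b_0$, Hall's theorem gives a matching which covers all copies of hyperedges. Let $x(h,v)$ be $g$ times the number of copies of $h$ matched to copies of $v$, and let $c_h$ be any vertex with $x(h,c_h) > 0$. This gives \ref{D:x}.

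For every hyperedge $h$, the first inequality in \eqref{eq:parameters} implies
$$
    \sum_{v \in h \setminus \{c_h\}} \bigl(a - \max\{1, x(h,v)\}\bigr) \ge (r-1)(a-1) - \bigl(b - x(h,c_h)\bigr) \ge x(h,c_h).
$$
We can therefore write $x(h,c_h)$ as a sum of integers $y(h,v)$, one for each link of $h$, with $0 \le y(h,v) \le a - \max\{1, x(h,v)\}$. Form a bipartite multigraph between the links and $V(H)$, in which $(h,v)$ sends $x(h,v)$ edges to $v$ and $y(h,v)$ edges to $c_h$. A link has degree at most $a$, and at most $a-1$ if $x(h,v) = 0$. A vertex $u \in V(H)$ has degree $\sum_{h \ni u} x(h,u) \le a$. By K\H{o}nig's theorem, the multigraph has a proper edge-colouring with colour set $[a]$.

Let $I(h,v)$ be the set of colours seen at $(h,v)$. The degrees of the links of $h$ add up to $b$, so \ref{D:I} holds. The edges of colour $i$ assign to each edge of $H_i$ one of its ends, and no vertex is assigned twice. Hence no component of $H_i$ has more edges than vertices, which is \ref{D:unicyclic}.
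\end{proof}

For a link $(h,v)$, let $w(h,v) = a - |I(h,v)|$. Define
$$
    z(h,c_h) = \beta x(h,c_h) \qquad \text{and} \qquad z(h,v) = \beta x(h,v) - w(h,v) \quad \text{for } v \in h \setminus \{c_h\}.
$$
One should think of $w(h,v)$ as the cost of describing the link, and of $\beta x(h,v)$ as the space which $v$ reserves for $h$. The numbers $z(h,v)$ are integers, and by \ref{D:x} and \ref{D:I},
\begin{equation} \label{eq:balance}
    \sum_{v \in h} z(h,v) = \beta b - \bigl((r-1)a - b\bigr) = 0.
\end{equation}
A link is \emph{rich} if $z(h,v) \ge 0$, and \emph{poor} otherwise. By \ref{D:I}, every link with $x(h,v) = 0$ is poor. For each poor link we fix a set
$$
    J(h,v) \subseteq [a] \setminus I(h,v) \qquad \text{with} \qquad |J(h,v)| = \beta x(h,v).
$$
Exactly $-z(h,v) \ge 1$ elements of $[a]$ then lie outside $I(h,v) \cup J(h,v)$. A \emph{token} is a poor link $(h,v)$ such that $v$ owns $h$.

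\section{Addresses of vertices and tokens} \label{sec:addresses}

Let $H \in \cH^{(r)}_q(n)$, with all the choices from Section \ref{sec:decomposition} fixed, and let $K = \lceil (\log_2 n)/a \rceil$. An \emph{address of level} $s \in \{0, \ldots, K\}$ is a $0/1$ matrix with rows indexed by $\{s+1, \ldots, K\}$ and columns indexed by $[a]$. Two addresses \emph{agree on} a set of columns if their entries in these columns are equal in every row which they both have.

We first choose the levels. Vertices which hold large parts of some $H_i$ together get a high level, and thus a short address. Put
$$
    \lambda_t = \frac{2^{at}}{(t+1)^4} \qquad \text{and} \qquad \tau_t = \frac{8a \cdot 2^{at}}{(t+1)^2}.
$$
By \eqref{eq:parameters} we have $2ar \le \lambda_{t+1}/\lambda_t \le 2^a$ for all $t \ge 0$. The following lemma and its proof are due to Chen, Hou, and Liu \cite[Lemma 2.2]{chl}. We include the argument, with our parameters, for completeness.

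\begin{lemma} \label{lemma:levels}
There is a function $s \colon V(H) \to \{0, \ldots, K\}$ such that, with weights $\mu_s(v) = \lambda_{s(v)}$, the following holds.
\begin{enumerate}[label=(L\arabic*)]
    \item \label{L:lipschitz} If $u$ owns $h$ and $v \in h$, then $s(v) \ge s(u) - 1$.
    \item \label{L:total} The total weight is at most $2n$.
    \item \label{L:components} For $i \in [a]$ and $t \in [K]$, every component of $H_i[\{v \colon s(v) < t\}]$ has weight at most $2\tau_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi_{i,t}(s)$ be the sum of $\max\{\mu_s(T) - \tau_t, 0\}$ over the components $T$ in \ref{L:components}. Among the functions which satisfy \ref{L:lipschitz}, choose $s$ minimising
$$
    \Psi(s) = \mu_s(V(H)) + \sum_{i=1}^a \sum_{t=1}^K \frac{\Phi_{i,t}(s)}{a(t+1)^2}.
$$
The coefficients in the double sum add up to less than $1$. Comparing with the zero function gives $\Psi(s) \le 2n$, and hence \ref{L:total}.

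Suppose that \ref{L:components} fails for some $i$, $t$ and a component $T$. There is a set $X \subseteq V(T)$ of at most two vertices such that every component of $T - X$ has weight at most $\mu_s(T)/2$: take a vertex of the cycle, if there is one, and a weighted centroid of the heaviest remaining tree. Draw an arc from $u$ to $v$ whenever $u$ owns a hyperedge containing $v$, and set
$$
    s'(v) = \max\{s(v),\, t - \operatorname{dist}(X,v)\},
$$
where the distance is measured along directed paths. Then $s'$ satisfies \ref{L:lipschitz}. All out-degrees are at most $ar$, so the total weight increases by some
$$
    \delta \le \sum_{j=0}^t 2(ar)^j \lambda_{t-j} \le 4\lambda_t.
$$

For every pair $(i',t')$, each component defined by $s'$ lies inside one defined by $s$. The function $y \mapsto \max\{y - \tau_{t'}, 0\}$ is non-decreasing, superadditive and $1$-Lipschitz on $[0,\infty)$, so $\Phi_{i',t'}(s') \le \Phi_{i',t'}(s) + \delta$. For the pair $(i,t)$ we can do better. A new component inside $T$ avoids $X$, so its old weight $y$ is at most $\mu_s(T)/2$, and then
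$$
    \max\{y - \tau_t, 0\} \le \bigl(1 - 2\tau_t/\mu_s(T)\bigr) y.
$$
These terms add up to at most $\mu_s(T) - 2\tau_t$, whereas $T$ contributed $\mu_s(T) - \tau_t$. Thus $\Phi_{i,t}(s') \le \Phi_{i,t}(s) + \delta - \tau_t$. Altogether,
$$
    \Psi(s') - \Psi(s) < 8\lambda_t - \frac{\tau_t}{a(t+1)^2} = 0,
$$
contrary to the choice of $s$.
\end{proof}

We refer to vertices and tokens together as \emph{objects}. The level of a token $(h,v)$ is $\max\{s(c_h), s(v)\}$. Both $c_h$ and $v$ own $h$, so by \ref{L:lipschitz} this exceeds each of their levels by at most $1$.

\begin{lemma} \label{lemma:addresses}
There is a constant $C_0 \in \N$ such that every object can be given an address of its own level, with the following properties.
\begin{enumerate}[label=(A\arabic*)]
    \item \label{A:link} For every link $(h,v)$, the addresses of $v$ and $c_h$ agree on $I(h,v)$.
    \item \label{A:token} The address of a token $(h,v)$ agrees with that of $c_h$ on $I(h,v) \cup J(h,v)$, and with that of $v$ on $[a] \setminus J(h,v)$.
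    \item \label{A:load} An address of level $s$ is given to at most $C_0 (s+1)^4$ objects.
\end{enumerate}
\end{lemma}

We use the theorem of Beck and Fiala \cite{beck-fiala} in the following form; see \cite[Lemma 4.1]{density}.

\begin{lemma} \label{lemma:beck-fiala}
If $\mathbf{u}_1, \ldots, \mathbf{u}_N \in \mathbb{R}^d$ have $\ell_1$-norm at most $B$, then there is a set $S \subseteq [N]$ with
$$
    \Bigl\| \sum_{j \in S} \mathbf{u}_j - \frac12 \sum_{j=1}^N \mathbf{u}_j \Bigr\|_\infty \le B.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:addresses}]
Give each object of level $s$ the weight $\lambda_s$, and put $\Lambda = 1 + ar2^a$. For a vertex $u$ there are at most $ar$ tokens $(h,v)$ with $u \in \{c_h, v\}$, and each of them weighs at most $2^a$ times as much as $u$. By \ref{L:total}, the objects have total weight at most $2\Lambda n$.

We fill in the rows in the order $t = K, \ldots, 1$, and each row in the order $i = 1, \ldots, a$. The entry $(t,i)$ is needed precisely for the objects of level less than $t$, which we call \emph{active}. An active token $(h,v)$ \emph{follows} $c_h$ if $i \in J(h,v)$, and follows $v$ otherwise. Note that both of these vertices are active. A \emph{block} consists of a component of the subgraph of $H_i$ induced by the active vertices, together with the active tokens which follow its vertices. The blocks partition the active objects, and by \ref{L:components} each has weight at most $2\Lambda\tau_t$. All objects in a block will get the same entry $(t,i)$. This guarantees \ref{A:link} and \ref{A:token}.

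To choose the entries, divide the active objects into classes according to the entries filled in so far. Associate with each block the vector of the weights of its intersections with the classes. By Lemma \ref{lemma:beck-fiala}, we can give a bit to each block so that every class, of weight $y$ say, splits into two parts of weight at most $y/2 + 2\Lambda\tau_t$.

Let $M_t$ be the largest weight of a set of objects of level at most $t$ whose addresses coincide in rows $t+1, \ldots, K$. Then $M_K \le 2\Lambda \cdot 2^{aK}$, and the $a$ steps in row $t$ give $M_{t-1} \le 2^{-a} M_t + 4\Lambda\tau_t$. Equivalently,
$$
    \frac{M_{t-1}}{2^{a(t-1)}} \le \frac{M_t}{2^{at}} + \frac{32 a \Lambda 2^a}{(t+1)^2}.
$$
The last terms are summable, so $M_s \le C_0 2^{as}$ for all $s$ and a suitable constant $C_0$. Hence at most $M_s/\lambda_s \le C_0(s+1)^4$ objects of level $s$ share an address.
\end{proof}

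\section{Induced-universal hypergraphs} \label{sec:universal}

We now turn addresses into labels. The idea of dividing the data of an edge between its ends according to a fractional orientation appears in the work of Gu\'spiel \cite{guspiel} on homomorphisms of edge-coloured graphs. In that setting non-edges need not be preserved. Here they must be, and this is what the tokens are for.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $H \in \cH^{(r)}_q(n)$, fix the choices made in Sections \ref{sec:decomposition} and \ref{sec:addresses}. A \emph{name of level $s$} consists of the number $s$, an address of level $s$, and an element of $[C_0(s+1)^4]$. By \ref{A:load}, we can extend the addresses of the objects of $H$ to pairwise distinct names.

We write $P(s)$ for a factor which is at most $C'(s+1)^{C'}$, where the constant $C'$ may change between occurrences. We repeatedly use the following count. Suppose we are given a name of level at most $s+1$ and a set of $a - j$ columns. Then the number of names of level $s$ whose address agrees with the given one on these columns is at most
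\begin{equation} \label{eq:names}
    C_0 (s+1)^4 \, 2^{j(K-s) + a} = P(s) \, 2^{j(K-s)},
\end{equation}
because at most one of their rows is missing from the given address.

\paragraph{Construction.} Order the vertices of each hyperedge $h$, starting with the centre. The \emph{type} of $h$ lists, position by position, the numbers $x(h,v)$ and the sets $I(h,v)$ and $J(h,v)$, where these are defined. There are $O(1)$ types, and the type determines which positions are rich and which are poor. Give the hyperedges with a common centre distinct \emph{serial numbers} from $[a]$.

The \emph{key} of a poor link $(h,v)$ is the name of the token $(h,v)$ if $v$ owns $h$, and the name of the vertex $v$ otherwise. The \emph{record} of $h$ is the list of the keys of its poor links. Let $s = s(c_h)$. By \ref{L:lipschitz}, \ref{A:link} and \ref{A:token}, the key of $(h,v)$ has level at least $s-1$, and its address agrees with that of $c_h$ on $I(h,v) \cup J(h,v)$. Since $-z(h,v) \ge 1$, it follows from \eqref{eq:names} that the number of names with these two properties is at most
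$$
    \sum_{s' \ge \max\{s-1,0\}} P(s') \, 2^{-z(h,v)(K-s')} \le P(s) \, 2^{-z(h,v)(K-s)}.
$$
Let $R_h$ consist of $c_h$ and the vertices $v$ for which $(h,v)$ is rich. By \eqref{eq:balance}, once the type of $h$ and the name of $c_h$ are known, the record lies in a set of size at most
$$
    P(s) \prod_{v \in R_h} 2^{z(h,v)(K-s)},
$$
and this set does not depend on $H$. For each type and each name of the centre, fix an injection of this set into a product with one factor for each position in $R_h$. The factor of the centre has size at most $P(s) 2^{z(h,c_h)(K-s)}$, and the factor of any other $v \in R_h$ has size $2^{z(h,v)(K-s)}$. We use the same injections for all $H$. For $v \in R_h$, the \emph{share} of $v$ in $h$ is the corresponding coordinate of the image of the record. Thus the type, the name of the centre and the shares together determine the record.

The \emph{label} of a vertex $v$ consists of its name and a set of \emph{entries}, one for each hyperedge $h$ which $v$ owns. The entry for $h$ contains the type of $h$, the position of $v$ in $h$, and the following data:
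\begin{itemize}
    \item if $v = c_h$, the serial number of $h$ and the share of $v$;
    \item if $(h,v)$ is rich, the name of $c_h$, the serial number of $h$ and the share of $v$;
    \item if $(h,v)$ is poor, the name of the token $(h,v)$.
\end{itemize}
The vertices of $\Gamma$ are all labels which occur in some $H \in \cH^{(r)}_q(n)$. A set of $r$ labels is a hyperedge of $\Gamma$ if it is the set of labels of a hyperedge of some such $H$.

\paragraph{Size.} Fix the name of a vertex $v$, of level $s$, and the type and position in one of its entries. We claim that the entry can be completed in at most
\begin{equation} \label{eq:entry}
    P(s) \, 2^{\beta x(h,v)(K-s)}
\end{equation}
ways. For the centre this is the bound on its share. If $(h,v)$ is rich, then $|s(c_h) - s| \le 1$. By \ref{A:link} and \eqref{eq:names} there are at most $P(s)2^{w(h,v)(K-s)}$ choices for the name of $c_h$, and there are $O(2^{z(h,v)(K-s)})$ choices for the serial number and the share. This gives \eqref{eq:entry}, as $w(h,v) + z(h,v) = \beta x(h,v)$. If $(h,v)$ is poor, then the token has level $s$ or $s+1$, and \eqref{eq:entry} follows from \ref{A:token} and \eqref{eq:names}.

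A label has at most $a$ entries, and the corresponding numbers $x(h,v)$ add up to at most $a$. Since $2^{aK} = O(n)$, we get
$$
    v(\Gamma) \le \sum_{s=0}^K P(s) \, 2^{a(K-s)} \, 2^{\beta a (K-s)} = O(n^{1+\beta}) = O(n^{(r-1)q}).
$$

To count hyperedges, we reveal the labels of a hyperedge $h$ one by one. There are $O(n^{1+\beta})$ choices for the label of $c_h$ together with its entry for $h$. We then go through the rich links, followed by the poor ones. For each link $(h,v)$, we first choose the level $s$ of $v$. We claim that the name of $v$ and its entry for $h$, if it has one, can then be chosen in at most \eqref{eq:entry} ways in total.

If the link is rich, the name of $c_h$ leaves at most $P(s) 2^{w(h,v)(K-s)}$ choices for the name of $v$, and only the share remains to be chosen. When we reach the poor links, all shares are known, and so is the record. If $v$ does not own $h$, the record contains its name. Otherwise it contains the name of the token. This determines the entry and, by \ref{A:token} and \eqref{eq:names}, leaves at most $P(s)2^{|J(h,v)|(K-s)}$ choices for the name of $v$. The claim follows.

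Applying \eqref{eq:entry} to the other entries of $v$, we see that each link contributes a factor of at most $\sum_s P(s) 2^{\beta a(K-s)} = O(n^\beta)$. Hence
$$
    e(\Gamma) = O(n^{1 + r\beta}) = O(n^{(r-1)(rq-1)}).
$$

\paragraph{Universality.} Let $H \in \cH^{(r)}_q(n)$, and map each vertex to its label. The map is injective because labels contain names, and it sends hyperedges to hyperedges by the definition of $\Gamma$. It remains to show that the copy is induced.

Suppose that the labels of $v_1, \ldots, v_r \in V(H)$ form a hyperedge of $\Gamma$. After renumbering, there is an $r$-graph $H' \in \cH^{(r)}_q(n)$ with an ordered hyperedge $h' = (v_1', \ldots, v_r')$ such that $v_j$ and $v_j'$ have the same label for all $j$. The entry of $v_1'$ for $h'$ is also an entry of $v_1$. Therefore $H$ has an ordered hyperedge $h = (u_1, \ldots, u_r)$ with centre $u_1 = v_1$, which has the same type, serial number and share of the centre as $h'$. We show that $u_j = v_j$ for all $j$.

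Let $j$ be a rich position. The entry of $v_j'$ for $h'$ is also an entry of $v_j$. So $v_j$ occupies position $j$ in a hyperedge of $H$ which has the serial number of $h$, and whose centre has the name of $v_1$. The only such hyperedge is $h$. Thus $v_j = u_j$, and the shares in position $j$ of $h$ and $h'$ are equal. As this holds for all rich positions, $h$ and $h'$ have the same record.

Now let $j$ be a poor position, so that $(h,u_j)$ and $(h',v_j')$ have the same key. The common type tells us whether both keys are names of vertices or both are names of tokens. In the first case $u_j$ has the same name as $v_j'$, and hence as $v_j$, so $u_j = v_j$. In the second case the key appears in the label of $v_j'$, and hence of $v_j$, as the name of a token. So some token of $H$ of the form $(h'',v_j)$ has the same name as $(h,u_j)$. Names in $H$ are distinct, and again $u_j = v_j$. We conclude that $\{v_1, \ldots, v_r\} = h \in E(H)$.
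\end{proof}

The lower bounds come from counting lifts, as in \cite{density}. Together with Theorem \ref{thm:main}, they imply Corollary \ref{cor:degree}.

\begin{proposition} \label{prop:lower}
If $\Gamma$ is induced-universal for $\cH^{(r)}_q(n)$, then $v(\Gamma) = \Omega(n^{(r-1)q})$. If in addition $q \ge 1$ or $v(\Gamma) = O(n^{(r-1)q})$, then $e(\Gamma) = \Omega(n^{(r-1)(rq-1)})$. For $q = D/r$ with $D \in \N$, both bounds hold for every $\Gamma$ which is induced-universal for the $n$-vertex $r$-graphs of maximum degree at most $D$.
\end{proposition}
\begin{proof}
Call an $r$-graph $F$, possibly with repeated hyperedges, \emph{even} if each hyperedge can divide one unit of mass among its vertices so that every vertex receives exactly $q$. In this case $m(F) = e(F)/v(F) = q$. An \emph{$\ell$-lift} of $F$ replaces each vertex by a set of $\ell$ vertices, and each hyperedge by an $r$-partite perfect matching on the corresponding $r$ sets. Lifts of an even $r$-graph are even. Lifting also preserves the maximum degree and the existence of a perfect matching.

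Choose a multiple $N$ of $r$ with $qN \in \N$. Let $F$ have vertex set $\Z_N$ and, for each $0 \le j < qN$, the hyperedge $\{\lfloor j/q \rfloor, \ldots, \lfloor j/q \rfloor + r - 1\}$. Let this hyperedge send to $v \in \{0, \ldots, N-1\}$ the mass $q \cdot \bigl|[j/q, (j+1)/q) \cap [v,v+1)\bigr|$. Since $1/q < r-1$, only its own vertices receive anything, so $F$ is even. If $q \ge 1$, then every $r$ consecutive vertices form a hyperedge, and $F$ has a perfect matching. For the last assertion of the proposition, we instead let $F$ consist of $D$ copies of one hyperedge. In both cases, after replacing $F$ by a suitable fixed lift, we may assume that it has no repeated hyperedges.

Let $\ell = \lfloor n/v(F) \rfloor$. Take a matching in $F$ which covers $\theta v(F)$ vertices, and fix the way in which its hyperedges are lifted. This leaves $(\ell!)^{(r-1)(q - \theta/r)v(F)}$ distinct $\ell$-lifts on a common vertex set. Each has an induced embedding into $\Gamma$, which determines it and which maps the lifted matching to hyperedges. The number of such maps is at most $(r!\, e(\Gamma))^{\theta \ell v(F)/r} v(\Gamma)^{(1-\theta)\ell v(F)}$. Using $\ell! \ge (\ell/3)^\ell$, we obtain
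$$
    \bigl(r! \, e(\Gamma)\bigr)^{\theta/r} \, v(\Gamma)^{1-\theta} \ge (\ell/3)^{(r-1)(q - \theta/r)}.
$$
The empty matching gives the bound on $v(\Gamma)$, and a perfect matching gives the bound on $e(\Gamma)$. If $v(\Gamma) = O(n^{(r-1)q})$, then any non-empty matching gives the bound on $e(\Gamma)$.
\end{proof}

\section{Universal targets for oriented graphs} \label{sec:oriented}

We derive Theorem \ref{thm:oriented} from a lemma about edge-colourings with any number $k$ of colours. In this section $a$ denotes an arbitrary positive integer.

\begin{lemma} \label{lemma:linear}
Let $k \ge 2$ and $a, D \ge 1$ be integers, and let $Q = [D^2+1]$ and $M = \lceil 3k^2 D^2 \ln k \rceil$. There is a set $Y$ of at most $M k^a$ functions from $Q$ to $\Z_k$ with the following property. Let $G$ be a graph with maximum degree at most $D$ and $m(G) \le a$, and let $\gamma \colon V(G) \to Q$ be injective on the neighbourhood of every vertex. Then for every $\chi \colon E(G) \to \Z_k$ there are functions $f_v \in Y$, $v \in V(G)$, such that
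$$
    \chi(uv) = f_u(\gamma(v)) + f_v(\gamma(u)) \qquad \text{for all } uv \in E(G).
$$
\end{lemma}

The ingredients of the proof have relatives elsewhere. Storing a function as the solution of a linear system is standard in retrieval data structures \cite{retrieval}, the list of matrices below is a weak form of a rank condenser \cite{gabizon-raz}, and changing a matrix piece by piece while keeping its rank is familiar from matrix completion \cite{hkm}.

\begin{proof}[Proof of Lemma \ref{lemma:linear}]
Call a pair $(Z,W)$ \emph{admissible} if $Z \subseteq Q$ has size at most $D$, and $W$ is a subgroup of $\Z_k^Z$ such that $\Z_k^Z/W$ can be generated by $a$ elements. For a matrix $A \in \Z_k^{Q \times [a]}$, let $A[Z]$ be the subgroup of $\Z_k^Z$ generated by the restrictions of its columns to $Z$.

\begin{claim} \label{claim:list}
There are matrices $A_1, \ldots, A_M \in \Z_k^{Q \times [a]}$ such that for every admissible pair $(Z,W)$ we have $W + A_j[Z] = \Z_k^Z$ for some $j \in [M]$.
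\end{claim}
\begin{proof}[Proof of Claim \ref{claim:list}]
Choose the matrices independently and uniformly at random, and fix an admissible pair. The columns of $A_j$ give $a$ independent uniform elements of $\Z_k^Z/W$. This group is a homomorphic image of $\Z_k^a$. So the probability that they generate it is at least the probability that a random $a \times a$ matrix over $\Z_k$ is invertible, which is
$$
    \prod_{p \mid k} \prod_{i=1}^a (1 - p^{-i}) > \prod_{p \mid k} \frac14 \ge \frac{1}{k^2},
$$
where $p$ runs over primes. Hence all $M$ matrices fail with probability less than $e^{-M/k^2} \le k^{-3D^2}$. There are at most $(D^2+2)^D \le k^{2D^2}$ choices for $Z$. Every subgroup of $\Z_k^Z$ is generated by $|Z|$ elements, so there are at most $k^{D^2}$ choices for $W$. The claim follows from the union bound.
\end{proof}

Let $Y = \{A_j y \colon j \in [M],\ y \in \Z_k^a\}$, and consider $G$ and $\gamma$ as in the lemma. Let $E = E(G)$, and let $L_v \subseteq \Z_k^E$ be the subgroup of vectors supported on the edges at $v$. The bijection $uv \mapsto \gamma(u)$ identifies $L_v$ with $\Z_k^{Z_v}$, where $Z_v = \gamma(N(v))$. We maintain subgroups $U_v \subseteq L_v$, each generated by at most $a$ elements, such that
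\begin{equation} \label{eq:span}
    \sum_{v \in V(G)} U_v = \Z_k^E.
\end{equation}

The initial choice comes from the decomposition. As in the proof of Lemma \ref{lemma:decomposition}, Hall's theorem matches the edges of $G$ into $a$ copies of $V(G)$, each edge to a copy of one of its ends. The edges matched into one copy of $V(G)$ form a graph with unicyclic components. Let $U_v$ be generated by the unit vectors of the at most $a$ edges matched to copies of $v$. Then \eqref{eq:span} holds.

We now process the vertices one at a time. At a vertex $v$, let $R = \sum_{u \ne v} U_u$ and $W = R \cap L_v$. By \eqref{eq:span}, every element of $L_v$ is the sum of an element of $R$ and an element of $U_v$, and the former lies in $L_v$ because $U_v \subseteq L_v$. Thus $W + U_v = L_v$, so $(Z_v, W)$ is admissible. By Claim \ref{claim:list}, there is an index $j(v)$ with $W + A_{j(v)}[Z_v] = L_v$. Replace $U_v$ by $A_{j(v)}[Z_v]$. The new sum contains $R + L_v = \Z_k^E$, so \eqref{eq:span} is preserved.

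At the end, $U_v = A_{j(v)}[Z_v]$ for every $v$. By \eqref{eq:span} we can write $\chi = \sum_v \chi_v$, where $\chi_v \in L_v$ is the restriction to $Z_v$ of some $f_v \in Y$. Only $\chi_u$ and $\chi_v$ contribute to the edge $uv$, and their contributions are $f_u(\gamma(v))$ and $f_v(\gamma(u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oriented}]
Apply Lemma \ref{lemma:linear} with $k = 2$ and $a = \lceil m(G) \rceil$, so that $M \le 9D^2$. Define an oriented graph $T$ on $Q \times Y$ as follows. For $p < p'$, there is an arc from $(p,f)$ to $(p',f')$ if $f(p') + f'(p) = 0$, and an arc in the opposite direction otherwise. The number of vertices of $T$ is at most $(D^2+1) \cdot 9D^2 2^a \le 18 D^4 2^a$.

Greedily choose $\gamma \colon V(G) \to Q$ so that vertices at distance $1$ or $2$ get different values. Given an orientation of $G$, set $\chi(uv) = 0$ if the edge $uv$ points away from the end with the smaller value of $\gamma$, and $\chi(uv) = 1$ otherwise. With $f_v$ as in Lemma \ref{lemma:linear}, the map $v \mapsto (\gamma(v), f_v)$ is a homomorphism to $T$. The last assertion follows from $m(G) \le D/2$ and the lower bound $\chi_o(D) \ge 2^{D/2}$ of \cite{ksz}.
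\end{proof}

\section{Concluding remarks}

\paragraph{Other densities.} For $q \le 1/(r-1)$, a linear number of vertices is enough, and this follows from the result on forests in \cite{adk}. By Hall's theorem, the hyperedges contain pairwise disjoint subsets of size $r-1$. Contracting these subsets leaves a graph with unicyclic components, and we fold each of its cycles onto a path. We obtain a forest whose nodes are bags of at most $2(r-1)$ vertices, such that every hyperedge lies in one bag or in two adjacent bags. Root each tree, and label a vertex with the label of its bag in the forest, the depth of the bag modulo $3$, its position in the bag, and the hyperedges inside the union of the bag and its parent. Only the first item needs more than $O(1)$ bits.

For irrational $q > 1/(r-1)$, applying our bounds to nearby rationals shows that the smallest induced-universal $r$-graph has $n^{(r-1)q + o(1)}$ vertices. We do not get a constant factor, because the number of types grows with the denominator of $q$.

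\begin{conjecture}
The bound $v(\Gamma) = O(n^{(r-1)q})$ in Theorem \ref{thm:main} holds for every real $q > 1/(r-1)$.
\end{conjecture}

\paragraph{Smaller targets.} The construction in the proof of Theorem \ref{thm:oriented} also gives a $k$-edge-coloured graph with $O_k(D^4 k^{D/2})$ vertices to which every $k$-edge-coloured graph of maximum degree at most $D$ has a colour-preserving homomorphism. This complements the results of Gu\'spiel and Gutowski \cite{guspiel,guspiel-gutowski}, which concern a fixed class of graphs and growing $k$. One factor $D^2$ in our bound comes from the colouring $\gamma$, and the other from Claim \ref{claim:list}. We do not know whether either is needed, that is, whether $\chi_o(D) = O(2^{D/2})$.

\begin{thebibliography}{99}

\bibitem{alon07} N.~Alon and M.~Capalbo. Sparse universal graphs for bounded-degree graphs. \emph{Random Structures Algorithms}, 31, 2007.

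\bibitem{alon08} N.~Alon and M.~Capalbo. Optimal universal graphs with deterministic embedding. In \emph{Proc. SODA}, 2008.

\bibitem{density} N.~Alon, N.~Dodson, C.~Jackson, R.~McCarty, R.~Nenadov, and L.~Southern. Universality for graphs with bounded density. arXiv:2311.05500.

\bibitem{alon-nenadov} N.~Alon and R.~Nenadov. Optimal induced universal graphs for bounded-degree graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 166, 2019.

\bibitem{adk} S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen. Optimal induced universal graphs and adjacency labeling for trees. \emph{J. ACM}, 64(4), 2017.

\bibitem{alstrup-rauhe} S.~Alstrup and T.~Rauhe. Small induced-universal graphs and compact implicit graph representations. In \emph{Proc. FOCS}, 2002.

\bibitem{aravind} N.~R. Aravind and C.~R. Subramanian. Forbidden subgraph colorings and the oriented chromatic number. \emph{European J. Combin.}, 34, 2013.

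\bibitem{beck-fiala} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3, 1981.

\bibitem{butler} S.~Butler. Induced-universal graphs for graphs with bounded maximum degree. \emph{Graphs Combin.}, 25, 2009.

\bibitem{chl} W.~Chen, J.~Hou, and S.~Liu. Optimal spanning universal hypergraphs for bounded density. arXiv:2612.16442.

\bibitem{chung} F.~R.~K. Chung. Universal graphs and induced-universal graphs. \emph{J. Graph Theory}, 14, 1990.

\bibitem{clow} A.~Clow and L.~Stacho. Oriented colourings of graphs with bounded degree and degeneracy. \emph{Discrete Math.}, 347, 2024.

\bibitem{retrieval} M.~Dietzfelbinger and R.~Pagh. Succinct data structures for retrieval and approximate membership. In \emph{Proc. ICALP}, 2008.

\bibitem{haveitall} V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin, and D.~R. Wood. You can have it all: Small sparse induced-universal graphs for minor-closed classes. arXiv:2611.14194.

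\bibitem{ejm} L.~Esperet, G.~Joret, and P.~Morin. Sparse universal graphs for planarity. \emph{J. London Math. Soc.}, 108, 2023.

\bibitem{elo} L.~Esperet, A.~Labourel, and P.~Ochem. On induced-universal graphs for the class of bounded-degree graphs. \emph{Inform. Process. Lett.}, 108, 2008.

\bibitem{gabizon-raz} A.~Gabizon and R.~Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 28, 2008.

\bibitem{guspiel} G.~Gu\'spiel. Smaller universal targets for homomorphisms of edge-colored graphs. In \emph{Proc. COCOON}, 2019.

\bibitem{guspiel-gutowski} G.~Gu\'spiel and G.~Gutowski. Universal targets for homomorphisms of edge-colored graphs. \emph{J. Combin. Theory Ser. B}, 127, 2017.

\bibitem{hkm} N.~J.~A. Harvey, D.~R. Karger, and K.~Murota. Deterministic network coding by matrix completion. In \emph{Proc. SODA}, 2005.

\bibitem{knr} S.~Kannan, M.~Naor, and S.~Rudich. Implicit representation of graphs. \emph{SIAM J. Discrete Math.}, 5, 1992.

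\bibitem{ksz} A.~V. Kostochka, \'E.~Sopena, and X.~Zhu. Acyclic and oriented chromatic numbers of graphs. \emph{J. Graph Theory}, 24, 1997.

\bibitem{nenadov} R.~Nenadov. Hypergraph universality via branching random walks. arXiv:2411.19432.

\bibitem{sopena} \'E.~Sopena. Homomorphisms and colourings of oriented graphs: an updated survey. \emph{Discrete Math.}, 339, 2016.

\end{thebibliography}

\end{document}
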